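\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Amalgams and Calogero-Moser Spaces by Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Berest, Eshmatov and Eshmatov
that presents the automorphism group of a domain Morita equivalent to the Weyl
algebra $A_1$ as the fundamental group of a graph of groups. The only
substantial results assumed are the classical ones about $A_1$ and the free
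algebra on two generators. Transitivity on the Calogero-Moser spaces is deduced
from a trace identity, and the presentation from the universal property of an
amalgam. We use neither the Bass-Serre structure theorem, nor groupoids, nor the
classification of ideals of $A_1$.
\end{abstract}
\maketitle

Write $A_1$ for the complex Weyl algebra, with generators $x,y$ and relation
$xy-yx=1$, and write $G_0$ for the group of automorphisms of the free algebra
$\C\langle x,y\rangle$ that fix $xy-yx$. This group contains the \emph{shears}
\[
\Phi_p:(x,y)\mapsto(x,\,y+p(x)),\qquad \Psi_q:(x,y)\mapsto(x+q(y),\,y),
\]
where $p$ and $q$ are polynomials. Let $A\subset G_0$ consist of the affine maps
of determinant $1$, let $B\subset G_0$ consist of the maps
$(x,y)\mapsto(ax+q(y),\,a^{-1}y+h)$ with $a\in\C^*$, $h\in\C$, and put
$U=A\cap B$. We take three classical theorems as known.
\begin{enumerate}
\item[(I)] (Czerniakiewicz \cite{Cz}, Makar-Limanov \cite{ML1}.) $G_0=A*_UB$.
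\item[(II)] (Dixmier \cite{D}, Makar-Limanov \cite{ML2}.) The natural map
$G_0\to\Aut A_1$ is an isomorphism, and the shears generate this group.
\item[(III)] (Stafford \cite{St}, Sect.~4.) The map
$\sigma\mapsto[{}_1(A_1)_\sigma]$ is an isomorphism from $\Aut A_1$ to the group
$\Pic A_1$ of classes of invertible $\C$-linear bimodules.
\end{enumerate}

Stafford asked for a description of $\Aut D$ when $D$ is a domain Morita
equivalent to $A_1$. Up to isomorphism, these domains are the algebras
\[
D_n=\End_{A_1}M_n,\qquad M_n=x^nA_1+(y+nx^{-1})A_1,\qquad n\ge0
\]
(see \cite{BW2}). The answer was found by Berest, Eshmatov and Eshmatov
\cite{BEE} (see also \cite{BEE2}). It consists of Theorems~\ref{T1} and~\ref{T2}
below, the second being their main result. Their arguments are brief because
they quote three further theorems: the transitivity of $G_0$ on the
Calogero-Moser spaces, a subgroup theorem for amalgams (in the language of trees
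or of groupoids), and the equivariant classification of the ideals of $A_1$. The
purpose of this note is to replace each of these by a direct argument of about a
page. Our proof of Theorem~\ref{T2} uses only (I). Facts (II) and (III) are
needed only for Theorem~\ref{T1}.

We first fix notation. The invertible $(D_n,A_1)$-bimodule $M_n$ identifies
$\Pic D_n$ with $\Pic A_1$. By (II) and (III), there is therefore a homomorphism
$i_n:\Aut D_n\to\Aut A_1=G_0$ such that
\begin{equation}\label{in}
i_n(\delta)=\sigma\iff
{}_1(D_n)_\delta\otimes_{D_n}M_n\cong M_n\otimes_{A_1}{}_1(A_1)_\sigma
\quad\text{as bimodules}.
\end{equation}
For $n\ge1$, the \emph{Calogero-Moser space} $\CC_n$ is the set of pairs $(X,Y)$
of complex $n\times n$ matrices for which $[X,Y]+I$ has rank one, taken up to
simultaneous conjugation. The space $\CC_0$ is a single point. An element
$\sigma\in G_0$ acts by evaluating $(\sigma^{-1}(x),\sigma^{-1}(y))$ at $(X,Y)$.
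In particular,
\[
\Phi_p(X,Y)=(X,\,Y-p(X)),\qquad \Psi_q(X,Y)=(X-q(Y),\,Y).
\]
The basepoint $P_0=(X_0,Y_0)$ is given in the standard basis of $\C^n$ by
\[
X_0e_k=e_{k+1},\quad Y_0e_{k+1}=(k-n)e_k\quad(1\le k<n),\qquad X_0e_n=Y_0e_1=0,
\]
so that $[X_0,Y_0]+I=nE_{11}$. Let $G_n$ be the stabilizer of $P_0$ in $G_0$.

\begin{theorem}\label{T1}
For every $n\ge0$, the map $i_n$ is an isomorphism of $\Aut D_n$ onto $G_n$.
\end{theorem}

We prove this last, since the presentation of $G_n$ does not depend on it. The
starting point for that presentation is the following theorem of Berest and
Wilson \cite{BW}.

\begin{proposition}\label{P1}
The group $G_0$ acts transitively on $\CC_n$.
\end{proposition}

We follow the outline of \cite{BW}, which moves a given point to the basepoint
by shears. The hard step there is Lemma~10.3, due to Shiota \cite{Sh}, which
makes $X$ diagonalizable. The survey \cite{BW2} singles it out as the place where
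the proof leaves elementary linear algebra. (Another route, suggested by Etingof,
goes through the Poisson algebra of functions on the variety $\CC_n$;
cf.\ \cite{EG}.) Here is a direct proof of that step, in a sharper form. We
assume $n\ge1$.

\begin{lemma}\label{L1}
If $K=[X,Y]+I$ has rank one, then $X+sY+tY^2$ has $n$ distinct eigenvalues for
some $s,t\in\C$.
\end{lemma}

\begin{proof}
Treat $r,s,t$ as variables, and put
\[
Z=X+rI+sY+tY^2,\qquad f=\det Z,\qquad R=Z^{-1}.
\]
From $[Z,Y]=K-I$ we get $[R,Y]=R^2-RKR$. We also get $\tr(R^kK)=\tr R^k$,
because $R$ commutes with $Z$. As $K$ has rank one,
\[
\tr\bigl([R,Y]^2\bigr)=\tr R^4-2\tr(R^4K)+\bigl(\tr(R^2K)\bigr)^2
=(\tr R^2)^2-\tr R^4 .
\]
The left side is also $2\tr(RYRY)-2\tr(R^2Y^2)$. Each of these traces is a
derivative of $L=\log f$. Indeed, $dL=\tr(R\,dZ)$ and $dR=-R\,(dZ)\,R$ give
\[
L_{rr}=-\tr R^2,\quad L_{rrrr}=-6\tr R^4,\quad
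L_{ss}=-\tr(RYRY),\quad L_{rt}=-\tr(R^2Y^2).
\]
Hence
\begin{equation}\label{KP}
L_{rr}^2+\tfrac16L_{rrrr}=2\,(L_{rt}-L_{ss}).
\end{equation}
Let $g$ be an irreducible factor of $f$ in $\C[r,s,t]$, of multiplicity $m$.
Along $g=0$ the right side of \eqref{KP} has a pole of order at most $2$. The
left side is $(m^2-m)\,g_r^4/g^4$ plus terms with poles of order at most $3$.
Since $f$ is monic in $r$, the factor $g$ has positive degree in $r$, so it does
not divide $g_r$. Therefore $m=1$. Thus $f$ is square-free, and its discriminant
with respect to $r$ is a nonzero polynomial in $s$ and $t$. Choose $(s,t)$ where
this polynomial does not vanish.
\end{proof}

Equation \eqref{KP} is the KP equation for the tau function of \cite{Sh,W}, and
comparing leading poles in it is an old device. Matrix derivations of KP from
rank one conditions can be found in \cite{GK}. The point here is that the one
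equation needed comes from squaring $[R,Y]$.

\begin{proof}[Proof of Proposition~\ref{P1}]
Let $(X,Y)\in\CC_n$. After a shear, Lemma~\ref{L1} allows us to assume that $X$
has distinct eigenvalues $x_1,\dots,x_n$.

We claim that $X_0+q(Y_0)$ has these same eigenvalues for some
$q=\sum_{j<n}q_jy^j$. The matrix $X_0$ raises the index of a basis vector by $1$,
and $Y_0^j$ lowers it by $j$. So a product of factors $X_0$ and $Y_0^j$ has trace
zero unless the number of factors $X_0$ equals the sum of the exponents $j$. For
$0\le k<n$ this gives
\[
\tr\bigl((X_0+q(Y_0))^{k+1}\bigr)=(k+1)\tr(X_0^kY_0^k)\,q_k
+(\text{a polynomial in }q_0,\dots,q_{k-1}).
\]
The nonzero diagonal entries of $X_0^kY_0^k$ all have sign $(-1)^k$, and there
are $n-k$ of them, so $\tr(X_0^kY_0^k)\ne0$. We can therefore choose
$q_0,q_1,\dots$ in turn so that these $n$ traces equal $\sum_ix_i^{k+1}$. This
proves the claim.

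It remains to see that any two points $(X,Y)$ and $(X',Y')$ for which $X$ and $X'$
have eigenvalues $x_1,\dots,x_n$ differ by a shear. We use the usual normal form
(see \cite{W}). Conjugate so that $X=\diag(x_i)$. The rank one matrix $[X,Y]+I$
then has $1$'s on its diagonal, and a further diagonal conjugation makes all its
entries $1$. This forces $Y_{ij}=(x_i-x_j)^{-1}$ for $i\ne j$. Once both pairs
are in this form, $X=X'$ and $Y-Y'$ is diagonal. By interpolation, $Y-Y'=p(X)$
for some polynomial $p$.
\end{proof}

We can now describe the graph of groups of \cite{BEE}. The graph $\Gamma_n$ has
vertex set $(A\backslash\CC_n)\sqcup(B\backslash\CC_n)$ and edge set
$U\backslash\CC_n$. The edge $e=UP$ runs from $i(e)=AP$ to $\tau(e)=BP$. By (I)
and Proposition~\ref{P1}, this graph is connected. Fix a maximal tree $T$ in it.
For each vertex or edge $z$, choose $\sigma_z\in G_0$ with
$\sigma_z^{-1}P_0\in z$, and for each edge $e$, choose $\gamma_e\in G_n$, in such
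a way that\footnote{In \cite{BEE} this condition is written without $\gamma_e$.
It has to be read as in \cite{Se}, Ch.~I, Sect.~5.4, to which that paper refers:
one can require $\gamma_e=1$ only on $T$.}
\begin{equation}\label{choice}
\sigma_e\in\sigma_{i(e)}A\,\cap\,\gamma_e\sigma_{\tau(e)}B,\qquad
\gamma_e=1\ \text{ for } e\in T.
\end{equation}
Such choices exist. Start at one vertex and move outwards along $T$. On leaving a
vertex $\nu$ by an edge $e$, multiply $\sigma_\nu$ on the right by an element of
$A$ or $B$ (according to the type of $\nu$) to obtain $\sigma_e$, and assign this
same element to the other end of $e$. For $e\notin T$, choose
$\sigma_e\in\sigma_{i(e)}A$ and $\sigma'\in\sigma_{\tau(e)}B$ with
$\sigma_e^{-1}P_0=\sigma'^{-1}P_0\in e$, and put $\gamma_e=\sigma_e\sigma'^{-1}$.

The graph of groups $\bG_n$ attaches to $z$ the group
$H_z=G_n\cap\sigma_zF\sigma_z^{-1}$, where $F$ is $A$, $B$ or $U$ according to
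the type of $z$. The group $H_e$ embeds in $H_{i(e)}$ by inclusion and in
$H_{\tau(e)}$ by $h\mapsto\gamma_e^{-1}h\gamma_e$. The fundamental group
$\Pi=\pi_1(\bG_n,T)$ is the free product of the vertex groups $H_\nu$ and the
free group on letters $t_e$, one for each edge, modulo the relations
\begin{equation}\label{rel}
t_e^{-1}\,[h]_{i(e)}\,t_e=[\gamma_e^{-1}h\gamma_e]_{\tau(e)}\quad(h\in H_e),
\qquad t_e=1\quad(e\in T).
\end{equation}
Here $[h]_\nu$ denotes $h$ as an element of the factor $H_\nu$. Thus the edges of
$T$ amalgamate vertex groups, and each remaining edge adds a stable letter. The
relations \eqref{rel} show that $[h]_\nu\mapsto h$ and $t_e\mapsto\gamma_e$ define
a homomorphism $\phi:\Pi\to G_n$.

\begin{theorem}\label{T2}
For every $n\ge0$, every $T$ and all choices \eqref{choice}, the map
$\phi:\pi_1(\bG_n,T)\to G_n$ is an isomorphism.
\end{theorem}

\begin{proof}
We make $G_0$ act on the set $\CC_n\times\Pi$ and show that the result is a copy
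of $G_0$ itself.

For a point $P$ of an edge $e$, choose $\alpha_P\in\sigma_eU$ with
$\alpha_PP=P_0$, and put $\beta_P=\gamma_e^{-1}\alpha_P$ and $t_P=t_e$. Then
$\beta_PP=P_0$, and \eqref{choice} gives $\alpha_P\in\sigma_{AP}A$ and
$\beta_P\in\sigma_{BP}B$. For $a\in A$ and $b\in B$ we may therefore define
\begin{align*}
a\cdot(P,\pi)&=\bigl(aP,\ [\alpha_{aP}\,a\,\alpha_P^{-1}]_{AP}\;\pi\bigr),\\
b\cdot(P,\pi)&=\bigl(bP,\ t_{bP}\,[\beta_{bP}\,b\,\beta_P^{-1}]_{BP}\,t_P^{-1}\,\pi\bigr).
\end{align*}
These are actions of $A$ and $B$, since the products telescope. For $u\in U$, the
points $P$ and $uP$ lie in the same edge $e$, and the two formulas agree by
\eqref{rel} with $h=\alpha_{uP}\,u\,\alpha_P^{-1}\in H_e$. By (I), they define an
action of $G_0$. The map
\[
\theta:\CC_n\times\Pi\to G_0,\qquad\theta(P,\pi)=\alpha_P^{-1}\phi(\pi),
\]
is equivariant for left translation on $G_0$. Indeed, for $g$ in $A$ or $B$, the
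factor multiplying $\pi$ above is sent by $\phi$ to $\alpha_{gP}\,g\,\alpha_P^{-1}$.

Next we show that the action is transitive. Write $\sim$ for lying in the same
orbit. Let $P$ and $P'$ belong to a vertex $\nu$, and let $h\in H_\nu$. Applying
$\alpha_{P'}^{-1}h\alpha_P\in A$ or $\beta_{P'}^{-1}h\beta_P\in B$, we find
\begin{align}
(P,\pi)&\sim(P',\,[h]_\nu\,\pi)&&\text{if $\nu$ is an $A$-orbit},\label{mA}\\
(P,\,t_P\pi)&\sim(P',\,t_{P'}[h]_\nu\,\pi)&&\text{if $\nu$ is a $B$-orbit}.\label{mB}
\end{align}
Call $P$ a \emph{tree point} if $UP\in T$. Then $t_P=1$, and every vertex contains
a tree point. Taking $h=1$ and walking along $T$ gives $(P,\pi)\sim(P',\pi)$ for
any two tree points. By \eqref{mA}, the same then holds for any two points. So
the orbit of $(P,\pi)$ depends only on $\pi$. Now \eqref{mA}, together with
\eqref{mB} for a tree point $P$ and either $P'=P$ or $h=1$, shows that this orbit
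is unchanged when $\pi$ is multiplied on the left by any generator $[h]_\nu$ or
$t_e$. Hence there is only one orbit.

An equivariant map from a transitive $G_0$-set to $G_0$ is bijective, so $\theta$
is bijective. Since $\theta(P,\pi)P_0=P$, it maps $\{P_0\}\times\Pi$ onto $G_n$.
On this subset it is $\phi$ followed by left translation by
$\alpha_{P_0}^{-1}\in G_n$. Thus $\phi$ is bijective.
\end{proof}

The group theory in this proof is a case of the subgroup theorem of Karrass and
Solitar \cite{KS} and of Bass and Serre \cite{Se}. The method, which lifts an
action by means of coset representatives, goes back to Reidemeister and Schreier.
The closest argument we know is the wreath product proof of Kurosh's theorem by
Ribes and Steinberg \cite{RS}. Comparing $\CC_n\times\Pi$ with $G_0$ removes the
need for normal forms and for induction on word length.

\medskip

We return to Theorem~\ref{T1}. For $n=0$ it is (II), so let $n\ge1$. The proof in
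\cite{BEE,BEE2} quotes the equivariant bijection of \cite{BW} between
$\bigsqcup\CC_n$ and the ideal classes of $A_1$. Much less is needed: an
equivariant map that separates $P_0$ from the other points of $\CC_n$. We obtain
one from a linear equation over $A_1$. This equation is the affine part of the
monad used in \cite{BGK}, and the element $\chi$ below is that of \cite{BW2,BC}.
A functorial treatment is given in \cite{BCE}.

Let $Q$ be the quotient skew field of $A_1$. Automorphisms of $A_1$ extend to $Q$,
and every isomorphism between nonzero right $A_1$-submodules of $Q$ is left
multiplication by an element of $Q$. Given $P=(X,Y)$, write $[X,Y]+I=vw$ with $v$
a column and $w$ a row. The matrices $\xi=X-xI$ and $\eta=Y-yI$ are invertible
over $\C(x)$ and $\C(y)$ respectively, and $\xi\eta-\eta\xi=vw$. As $(\ba,\bb,c)$
runs over the solutions in $A_1^n\oplus A_1^n\oplus A_1$ of
\begin{equation}\label{eq}
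\xi\ba+\eta\bb=vc,
\end{equation}
we obtain two right $A_1$-modules
\[
M(P)=\{c+w\xi^{-1}\bb\}\subset\C(x)[y],\qquad
N(P)=\{c-w\eta^{-1}\ba\}\subset\C(y)[x].
\]
They do not change when $(X,Y)$ is conjugated or $v,w$ are rescaled. Taking
$\bb=0$ or $\ba=0$ shows that $\det\xi\in M(P)$ and $\det\eta\in N(P)$. Put
$\chi=1+w\xi^{-1}\eta^{-1}v$. Multiplying $\xi\eta-\eta\xi=vw$ by
$w\xi^{-1}\eta^{-1}$ on the left and by $\eta^{-1}$ on the right gives
$w\xi^{-1}\eta^{-1}\xi=\chi w\eta^{-1}$. Substituting
$\bb=\eta^{-1}(vc-\xi\ba)$, we conclude that
\begin{equation}\label{chi}
M(P)=\chi N(P).
\end{equation}
In particular, $\chi\neq0$ and $M(P)\cong N(P)$.

\begin{lemma}\label{L2}
$(a)$ $\sigma(M(P))\cong M(\sigma P)$ for all $\sigma\in G_0$ and $P\in\CC_n$.

$(b)$ $M(P_0)=M_n$.

$(c)$ If $P\in\CC_n$ and $M(P)=\rho M(P_0)$ with $\rho\in Q$, then $\rho\in\C$ and
$P=P_0$.
\end{lemma}

\begin{proof}
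$(a)$ By (II), it is enough to treat shears. Let $\sigma=\Phi_p$. The point
$\sigma P$ has the same $\xi,v,w$ as $P$, while $\eta$ is replaced by
$\eta'=\eta-p(X)$. We have $\sigma(\eta)=\eta'+p(X)-p(x)I=\eta'+\xi\Delta$ for a
matrix $\Delta$ over $\C[x]$. So
$(\ba,\bb,c)\mapsto(\sigma(\ba)+\Delta\sigma(\bb),\sigma(\bb),\sigma(c))$ is a
bijection from the solutions of \eqref{eq} for $P$ to those for $\sigma P$. Hence
$\sigma(M(P))=M(\sigma P)$. In the same way $\Psi_q(N(P))=N(\Psi_qP)$, and
\eqref{chi} applies.

$(b)$ At $P_0$ take $v=e_1$ and $w=ne_1^{T}$. Then $Y_0v=0$ and $wX_0=0$, so
$\chi$ equals $\chi_0=1+nx^{-1}y^{-1}$. The solution $(0,-v,y)$ shows that
$y\in N(P_0)$. Thus $M(P_0)$ contains $\chi_0y=y+nx^{-1}$ as well as $x^n$, and so
contains $M_n$.

Now $M(P_0)$ lies in both $\C(x)[y]$ and $\chi_0\C(y)[x]$. Clearing denominators
on the right, we see that each element of $M(P_0)/M_n$ is killed by a nonzero
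polynomial in $x$ and by a nonzero polynomial in $y$. If this quotient were
nonzero, it would contain some $m\ne0$ with $m(x-\lambda)=0$, $\lambda\in\C$. Take
$g\ne0$ of least degree with $mg(y)=0$. Then $mg'(y)=m[x-\lambda,\,g(y)]=0$, a
contradiction.

$(c)$ Both modules lie in $\C(x)[y]$ and contain nonzero polynomials in $x$. So
$\rho$ and $\rho^{-1}$ lie in $\C(x)[y]$, which forces $\rho\in\C(x)$. By
\eqref{chi}, $N(P)=\rho'N(P_0)$ with $\rho'=\chi^{-1}\rho\chi_0$, and the same
reasoning gives $\rho'\in\C(y)$. In the equation $\rho\chi_0=\chi\rho'$, all
functions of $x$ stand to the left of all functions of $y$. The multiplication
map $\C(x)\otimes\C(y)\to Q$ is injective, because the monomials $x^iy^j$ are
linearly independent. So we may read the equation in commuting variables. As
$\chi$ and $\chi_0$ tend to $1$ when either variable tends to $\infty$, the
functions $\rho$ and $\rho'$ are equal constants, and $\chi=\chi_0$. Expanding at
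infinity, we get
\[
wv=n,\qquad wX^iY^jv=0\quad\text{for }(i,j)\ne(0,0).
\]

We combine this with $[Y,X^i]=\sum_{k+l=i-1}X^k(I-vw)X^l$. First, the span of the
vectors $X^iY^jv$ with $j\ge1$ is stable under $X$ and $Y$ and is killed by $w$.
On it $[X,Y]=-I$, so taking traces shows that it is zero. Thus $Yv=0$. Second, the
same formula now gives $YX^kv=(k-n)X^{k-1}v$ for $k\ge1$. It follows that
$v,Xv,\dots,X^{n-1}v$ are linearly independent and that $Y=Y_0$ in this basis.
Finally, $X^nv$ lies in $\ker Y=\C v$ and is killed by $w$, so it is zero. Hence
$X=X_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Lemma~\ref{L2}, $\sigma(M_n)\cong M_n$ if and only if $\sigma\in G_n$. The rest
is the usual Morita argument (cf.\ \cite{BEE2}, Sect.~2.4). The first bimodule in
\eqref{in} is $M_n$ with $d\in D_n$ acting as $\delta^{-1}(d)$. The second is
isomorphic to $\sigma^{-1}(M_n)$ as a right module, and $D_n$ acts on it as its
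full endomorphism ring. So $i_n(\delta)=\sigma$ implies $\sigma\in G_n$.
Conversely, let $\sigma\in G_n$, and let $j$ be a right module isomorphism from
the second bimodule to $M_n$. Then $\delta^{-1}(d)=jdj^{-1}$ defines
$\delta\in\Aut D_n$ with $i_n(\delta)=\sigma$. Finally, if $i_n(\delta)=1$, then
$\delta$ is conjugation by an automorphism of the right module $M_n$. Such an
automorphism is a scalar by Lemma~\ref{L2}$(c)$, so $\delta=1$.
\end{proof}

Two small cases illustrate the proofs. For $n=1$, the translations in $U$ are
transitive on $\CC_1=\C^2$, so $\Gamma_1$ is a single edge. All $\sigma_z$ can be
taken to be $1$, and we recover the formula
$G_1=(G_1\cap A)*_{G_1\cap U}(G_1\cap B)$ of \cite{BEE}. For $n=3$, take
$X=E_{21}-E_{32}$ and $Y=E_{12}+E_{23}$. Then $[X,Y]+I=3E_{22}$, and the
polynomial in Lemma~\ref{L1} is $f=r^3-t$. Every matrix $X+sY$ is nilpotent, so
the quadratic term in that lemma cannot be omitted.

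We close with two remarks and a question.

\medskip

1. The case $n=0$ of Theorem~\ref{T2} is the classical fact (I), which we have
assumed, as does \cite{BEE}. That paper also realizes $\Gamma_n$ as a quotient of
a tree of filtrations on $D_n$. This supplementary result is not needed for the
presentation, and we have not treated it.

2. The proof of Proposition~\ref{P1} writes every point of $\CC_n$ as
$\Psi_q\Phi_p\Psi_{\tilde q}P_0$ with $\deg q\le2$. Each $\Phi_p$ is conjugate to
an element of $B$ by an element of $A$. Hence, for all $n$, every vertex of
$\Gamma_n$ lies within distance $5$ of $BP_0$.

3. Transitivity has been extended to the varieties attached to cyclic quivers in
\cite{CEET}. Is there an identity like \eqref{KP} that gives an equally short
proof in that setting?

\begin{thebibliography}{CEET}

\bibitem[BGK]{BGK} V.~Baranovsky, V.~Ginzburg and A.~Kuznetsov, \emph{Quiver
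varieties and a noncommutative $\mathbb P^2$}, Compositio Math. \textbf{134}
(2002), 283--318.

\bibitem[BC]{BC} Yu.~Berest and O.~Chalykh, \emph{$A_\infty$-modules and
Calogero-Moser spaces}, J. Reine Angew. Math. \textbf{607} (2007), 69--112.

\bibitem[BCE]{BCE} Yu.~Berest, O.~Chalykh and F.~Eshmatov, \emph{Recollement of
deformed preprojective algebras and the Calogero-Moser correspondence},
arXiv:0706.3006.

\bibitem[BEE]{BEE} Yu.~Berest, A.~Eshmatov and F.~Eshmatov, \emph{Trees, amalgams
and Calogero-Moser spaces}, arXiv:1010.5189.

\bibitem[BEE2]{BEE2} Yu.~Berest, A.~Eshmatov and F.~Eshmatov, \emph{Dixmier groups
and Borel subgroups}, arXiv:1401.7356.

\bibitem[BW]{BW} Yu.~Berest and G.~Wilson, \emph{Automorphisms and ideals of the
Weyl algebra}, Math. Ann. \textbf{318} (2000), 127--147.

\bibitem[BW2]{BW2} Yu.~Berest and G.~Wilson, \emph{Differential isomorphism and
equivalence of algebraic varieties}, arXiv:math/0304320.

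\bibitem[CEET]{CEET} X.~Chen, A.~Eshmatov, F.~Eshmatov and A.~Tikaradze, \emph{On
transitive action on quiver varieties}, arXiv:1811.03248.

\bibitem[Cz]{Cz} A.~J.~Czerniakiewicz, \emph{Automorphisms of a free associative
algebra of rank 2, I, II}, Trans. Amer. Math. Soc. \textbf{160} (1971), 393--401;
\textbf{171} (1972), 309--315.

\bibitem[D]{D} J.~Dixmier, \emph{Sur les alg\`ebres de Weyl}, Bull. Soc. Math.
France \textbf{96} (1968), 209--242.

\bibitem[EG]{EG} P.~Etingof and V.~Ginzburg, \emph{Symplectic reflection algebras,
Calogero-Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math.
\textbf{147} (2002), 243--348.

\bibitem[GK]{GK} M.~Gekhtman and A.~Kasman, \emph{Integrable systems and rank one
conditions for rectangular matrices}, arXiv:math-ph/0408038.

\bibitem[KS]{KS} A.~Karrass and D.~Solitar, \emph{The subgroups of a free product
of two groups with an amalgamated subgroup}, Trans. Amer. Math. Soc. \textbf{150}
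(1970), 227--255.

\bibitem[ML1]{ML1} L.~Makar-Limanov, \emph{Automorphisms of a free algebra with
two generators}, Funct. Anal. Appl. \textbf{4} (1970), 262--264.

\bibitem[ML2]{ML2} L.~Makar-Limanov, \emph{On automorphisms of Weyl algebra},
Bull. Soc. Math. France \textbf{112} (1984), 359--363.

\bibitem[RS]{RS} L.~Ribes and B.~Steinberg, \emph{A wreath product approach to
classical subgroup theorems}, arXiv:0812.0027.

\bibitem[Se]{Se} J.-P.~Serre, \emph{Trees}, Springer-Verlag, Berlin, 1980.

\bibitem[Sh]{Sh} T.~Shiota, \emph{Calogero-Moser hierarchy and KP hierarchy},
J. Math. Phys. \textbf{35} (1994), 5844--5849.

\bibitem[St]{St} J.~T.~Stafford, \emph{Endomorphisms of right ideals of the Weyl
algebra}, Trans. Amer. Math. Soc. \textbf{299} (1987), 623--639.

\bibitem[W]{W} G.~Wilson, \emph{Collisions of Calogero-Moser particles and an
adelic Grassmannian}, Invent. Math. \textbf{133} (1998), 1--41.

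\end{thebibliography}
\end{document}
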